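# A short proof of Kachi's theorem on semistable fourfold flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kachi classified the flipping contractions of a semistable fourfold whose central fibre is a union of Cartier divisors that are factorial terminal threefolds. We prove his theorem using the cone theorem, vanishing and two deformation counts. The proof works on a single component of the central fibre. It uses neither Cutkosky's classification of threefold contractions nor Kawamata's classification of smooth fourfold flips.

## 1. Introduction

### The theorem

We work over $\mathbb C$. Let $f\colon X\to\Delta$ be a projective morphism from a four-dimensional complex space with terminal singularities to a disc. Assume that the fibres over $\Delta\setminus\{0\}$ are terminal threefolds, and that the central fibre $D=f^{-1}(0)$, with components $D_1,\dots,D_r$, satisfies:

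- **(S0)** $D$ is reduced.
- **(S1)** $D$ has normal crossings outside $\operatorname{Sing}X$.
- **(S2)** Each $D_k$ is normal and $\mathbb Q$-Cartier.
- **(S3)** $(X,D)$ is (divisorial) log terminal.

Let $g\colon X\to Y$ be a *flipping contraction*: the contraction of a $K_X$-negative extremal ray $R\subset\overline{NE}(X/\Delta)$, with $\dim\operatorname{Exc}g\le2$.

As in [Ka1, Remark 0.6(2)], the subject is the germ of the family at $0$, so $\operatorname{Exc}g$ is understood to meet $D$. We will prove that it is then contained in $D$. Section 5 shows that this convention is needed.

A *flip* of $g$ is a projective bimeromorphic morphism $g^+\colon X^+\to Y$ such that $K_{X^+}$ is $g^+$-ample, $\rho(X^+/Y)=1$, $\dim\operatorname{Exc}g^+\le2$, and $X^+\to\Delta$ satisfies all the assumptions on $f$ above, except possibly (S1).

**Theorem** (Kachi [Ka1, Main Theorem 0.5]). *Assume that each $D_k$ is a Cartier divisor and a factorial terminal threefold. Then $\operatorname{Exc}g$ is a disjoint union of copies of $\mathbb P^2$, and $X$ is smooth along it. Each component $E$ has $N_{E/X}\cong\mathcal O_{\mathbb P^2}(-1)^{\oplus2}$. After renumbering the $D_k$, exactly one of the following holds.*

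- **(A-I)** *$E$ is a connected component of $D_1\cap D_2$, and $N_{E/D_1}\cong N_{E/D_2}\cong\mathcal O(-1)$. The divisors $D_3,D_4$ meet $E$ in two distinct lines, and the other $D_k$ miss $E$.*
- **(A-II)** *$E$ is a connected component of $D_1\cap D_2$, and $N_{E/D_1}\cong N_{E/D_2}\cong\mathcal O(-1)$. The divisor $D_3$ meets $E$ in a smooth conic, and the other $D_k$ miss $E$.*
- **(B)** *$E\subset D_1$ and $N_{E/D_1}\cong\mathcal O(-1)$. The divisor $D_2$ meets $E$ in a line, and the other $D_k$ miss $E$.*

*Moreover, the flip of $g$ exists.*

### Previous work

Kawamata [Kaw] classified the flipping contractions of smooth fourfolds and constructed their flips. Kachi's proof treats three cases separately, according to the position of $E$ in $D$. It relies on four substantial inputs:

1. Kawamata's theorem, which in one case is applied after a sequence of auxiliary flips.
2. Cutkosky's classification [Cu] of extremal contractions of factorial terminal threefolds.
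3. The nonexistence of flipping contractions of Gorenstein terminal threefolds [Mo88].
4. The extension theorem for contractions [KM92, 11.4], combined with the deformation theory of non-Gorenstein terminal singularities.

Later, Kachi [Ka2] studied flips of fourfolds with isolated complete intersection singularities. Takagi [Ta] proved that Gorenstein terminal fourfold flips exist and described the components of their flipping loci. For algebraic varieties, klt flips exist in dimension four by [Sh] and in all dimensions by [BCHM]. These more general results need considerably more machinery, and I know of no shorter proof of the theorem in the literature than the original one.

### What is new

The statement is Kachi's, and the contribution here is the proof. It uses none of the inputs 1–4, no lemma of [Ka1], and no existence theorem for flips. We choose one component $Z$ of $D$ with $Z\cdot R\le0$ and consider all extremal rays of $Z$ over $Y$.

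- If $Z\cdot R=0$, a fibre of an extremal contraction of $Z$ has more deformations in $X$ than $\operatorname{Exc}g$ can contain.
- Hence $Z\cdot R<0$, and $-K_Z$ is a sum of two relatively ample Cartier divisors. One Euler characteristic identity then shows that every ray contracts a plane.
- These planes are disjoint, so their sum is negative on every ray. Therefore they contain every contracted curve.

The three types are distinguished only at the end, by counting degrees.

The individual techniques are classical. Passing to extremal rays of a component, and the final degree count, come from [Ka1]. The cohomological computations are in the style of [Mo82, Mo88, Cu], and the recognition of $\mathbb P^2$ is the argument of Kobayashi and Ochiai [KO]. The count of deformations of a curve is that of Ionescu and Wiśniewski (see [Wi]); its use on singular fourfolds appears in [Ka2, §1], where it is credited to Kollár. Deforming an exceptional divisor goes back to Kodaira [Kod]. The construction of the flip from the normal bundle is Kawamata's.

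## 2. Standard tools

A curve is irreducible and reduced. We use the following general facts.

**(T1) Singularities.** A terminal threefold with Cartier canonical class has only isolated hypersurface singularities [KM98, 5.38].

**(T2) Cone theorem.** Let $h\colon Z\to W$ be a morphism of projective varieties, with $Z$ terminal and $-K_Z$ $h$-ample. Then $\overline{NE}(Z/W)$ is spanned by finitely many extremal rays, and each can be contracted over $W$ [KM98, 3.25].

**(T3) Vanishing.** Let $\varphi\colon Z\to Z'$ be a birational morphism of projective varieties, with $Z$ terminal. If $M$ is Cartier and $M-K_Z$ is $\varphi$-nef, then $R^q\varphi_*\mathcal O_Z(M)=0$ for $q>0$ [KMM, 1-2-5, 1-2-6].

**(T4) Deformations.** Let $X$ be a reduced complex space of pure dimension.

- (i) Let $\iota\colon\mathbb P^1\to X$ be an embedding with image $C\not\subset\operatorname{Sing}X$. If $X$ is a local complete intersection along $C$, then $\dim_{[\iota]}\operatorname{Hom}(\mathbb P^1,X)\ge -K_X\cdot C+\dim X$ [Ko, II.1.3].
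- (ii) Let $F\subset X$ be a compact subspace locally defined by a regular sequence. If $H^1(F,N_{F/X})=0$, then the deformation space of $F$ in $X$ is smooth of dimension $h^0(F,N_{F/X})$ [Ko, §I.2].

Both parts are proved by obstruction theory over Artin rings. This is the same for complex spaces as for schemes, with the Douady space in place of the Hilbert scheme.

**(T5) Blowing down.** Suppose a smooth divisor $G$ in a complex manifold is a projective space bundle over a manifold $B$, and $\mathcal O_G(G)$ restricts to $\mathcal O(-1)$ on the fibres. Then $G$ is the exceptional divisor of the blow-up of a complex manifold along a copy of $B$ [NF].

## 3. Two lemmas on threefolds

In this section $Z$ is a projective factorial terminal threefold, and $\varphi\colon Z\to Z'$ is a birational contraction of a $K_Z$-negative extremal ray. Every prime divisor $F\subset Z$ is Cartier. By (T1) it is therefore a Gorenstein surface, with $\omega_F=\mathcal O_F(K_Z+F)$.

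**Lemma 1.** *One of the following holds.*

*(a) All fibres of $\varphi$ have dimension at most one. Every contracted curve $C$ is isomorphic to $\mathbb P^1$ and has $-K_Z\cdot C=1$.*

*(b) $\operatorname{Exc}\varphi$ is a prime divisor $F$ and $\varphi(F)$ is a point. For every Cartier divisor $M$ on $Z$ with $M-K_Z$ $\varphi$-nef,*
$$H^q(F,\mathcal O_F(M))=0\qquad(q>0).\tag{1}$$

*Proof.* Suppose all fibres have dimension at most one, and let $C$ be a contracted curve. The functor $R^2\varphi_*$ vanishes on coherent sheaves, so $H^1(C,\mathcal O_C(K_Z))$ is a quotient of $R^1\varphi_*\mathcal O_Z(K_Z)$. The latter is zero by (T3). Riemann–Roch gives
$$0\le\chi(\mathcal O_C(K_Z))=K_Z\cdot C+1-p_a(C).$$
Since $K_Z\cdot C\le-1$, we get $K_Z\cdot C=-1$ and $p_a(C)=0$. This is (a).

Otherwise $\varphi$ maps a prime divisor $F$ to a point. By the negativity lemma [KM98, 3.39], $F$ is negative on the ray. So $F$ contains every contracted curve, and $F=\operatorname{Exc}\varphi$. Moreover, (T3) applies to both $M$ and $M-F$. Now (1) follows from
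$$0\to\mathcal O_Z(M-F)\to\mathcal O_Z(M)\to\mathcal O_F(M)\to0.\qquad\square$$

**Lemma 2.** *Suppose $-K_Z\sim L+A$, where $L$ and $A$ are $\varphi$-ample Cartier divisors. Then (b) holds, $F\cong\mathbb P^2$, and*
$$\mathcal O_F(L)\cong\mathcal O_F(A)\cong\mathcal O_F(-F)\cong\mathcal O_{\mathbb P^2}(1).$$

*Proof.* Contracted curves have $-K_Z\cdot C\ge2$, so (b) holds. From now on, cohomology and intersection numbers are taken on $F$.

By (1), $\chi(M)=h^0(M)$ for $M=L,\,0,\,-L,\,-A,\,-L-A$. In particular,
$$\chi(0)=1,\qquad\chi(-L)=\chi(-A)=\chi(-L-A)=0.$$
On any projective surface, intersection numbers are given by [Kl]
$$M\cdot M'=\chi(0)-\chi(-M)-\chi(-M')+\chi(-M-M').$$
Taking $(M,M')=(L,A)$ gives $L\cdot A=1$. All curves in $F$ lie in one ray, so $A\equiv\lambda L$ on $F$ for some $\lambda>0$. Both $A^2=\lambda$ and $L^2=1/\lambda$ are integers. Hence $A\equiv L$ and $L^2=1$. Taking $(M,M')=(L,-L)$ now gives $h^0(L)=3$.

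Let $B$ be a member of $|\mathcal O_F(L)|$. Since $L\cdot B=1$, it is irreducible and generically reduced. Since $F$ is Cohen–Macaulay, it is reduced. The sections of $L$ restrict to a two-dimensional space of sections on $B$. Each nonzero section in this space vanishes on a subscheme of length one, and two sections with the same zero are proportional. So $|\mathcal O_F(L)|$ has no base point on $B$, and hence none on $F$.

The resulting morphism $F\to\mathbb P^2$ is finite of degree $L^2=1$. It is an isomorphism because $\mathbb P^2$ is normal. Finally, $\mathcal O_F(F)=\omega_F(L+A)\cong\mathcal O(-1)$. $\square$

## 4. Proof of the theorem

### Set-up

By Zariski's main theorem, $\operatorname{Exc}g$ is the union of the curves contracted by $g$. Since $D$ is a fibre,
$$\sum_k D_k\cdot R=0.\tag{2}$$
If some component of $D$ is negative on $R$, call it $Z$; it contains every contracted curve. Otherwise all components are zero on $R$, and we let $Z$ be any component containing a contracted curve. Renumber so that $Z=D_1$.

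Since $Z$ is Cartier, the embedding dimension of $X$ at a point of $Z$ exceeds that of $Z$ by at most one. So $X$ is smooth wherever $Z$ is smooth. By (T1), $X$ has only hypersurface singularities along $Z$, and $Z\cap\operatorname{Sing}X$ is finite. In particular, $K_X$ is Cartier near $Z$. Put
$$L=-K_X|_Z,\qquad A=-Z|_Z,\qquad\text{so that}\quad -K_Z\sim L+A.$$

The morphism $h=g|_Z\colon Z\to g(Z)$ is birational, because $\dim\operatorname{Exc}g\le2$. The divisor $L$ is $h$-ample and $A$ is $h$-nef. By (T2), $\overline{NE}(Z/g(Z))$ is spanned by distinct extremal rays $R_1,\dots,R_n$, with $n\ge1$. Their contractions $\varphi_1,\dots,\varphi_n$ are birational.

Finally, a prime divisor $F\subset Z$ is a Cartier divisor in a Cartier divisor. So it is locally defined in $X$ by a regular sequence, and there is an exact sequence
$$0\to\mathcal O_F(F)\to N_{F/X}\to\mathcal O_F(-A)\to0.\tag{3}$$

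### Step 1. We have $Z\cdot R<0$

Suppose that $Z\cdot R=0$, and apply Lemma 1 to $\varphi=\varphi_1$. In both cases we use rigidity: if a morphism contracts a connected compact subspace to a point, it also contracts its small deformations, because their images lie in a Stein neighbourhood of that point.

*Case (a).* Let $\iota\colon\mathbb P^1\to C$ be an isomorphism onto a $\varphi$-contracted curve. Choose it so that $x=\iota(0)$ lies on no other component of the fibre of $\varphi$. We have $-K_X\cdot C=-K_Z\cdot C=1$, so (T4)(i) gives
$$\dim_{[\iota]}\operatorname{Hom}(\mathbb P^1,X)\ge5.$$
By rigidity, $u(0)\in\operatorname{Exc}g$ for all $u$ near $\iota$. Since $\dim\operatorname{Exc}g\le2$, the maps $u$ near $\iota$ with $u(0)=x$ form a family of dimension at least $3$.

The image of such a map meets $Z$ and has intersection number zero with $Z$, so it lies in $Z$. By rigidity it lies in the fibre of $\varphi$ through $x$, and so it equals $C$. As $u^*(-K_X)$ has degree one, $u$ is an isomorphism onto $C$. Thus the family has dimension at most $\dim\operatorname{Aut}(\mathbb P^1,0)=2$, a contradiction.

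*Case (b).* By Serre duality and (1),
$$H^1(\mathcal O_F(F))\cong H^1(\mathcal O_F(K_Z))^\vee=0.$$
The vanishing (1) also applies to $M=-A$ and $M=0$. Since $A$ is numerically trivial on $F$, we obtain
$$H^1(\mathcal O_F(-A))=0,\qquad h^0(\mathcal O_F(-A))=\chi(\mathcal O_F(-A))=\chi(\mathcal O_F)=1.$$
By (3), $H^1(N_{F/X})=0$ and $H^0(N_{F/X})\ne0$. By (T4)(ii), $F$ has infinitely many distinct small deformations in $X$.

These deformations are reduced irreducible surfaces. By rigidity they lie in $\operatorname{Exc}g$, so they are irreducible components of it. But only finitely many components of $\operatorname{Exc}g$ meet a compact neighbourhood of $F$, a contradiction.

### Step 2. The exceptional locus

By Step 1, $\operatorname{Exc}g\subset Z$, and both $L$ and $A$ are positive on every $R_i$. By Lemma 2, $\varphi_i$ contracts a plane $E_i\cong\mathbb P^2$ to a point, and
$$N_{E_i/Z}\cong\mathcal O_{E_i}(Z)\cong\mathcal O_{E_i}(K_X)\cong\mathcal O(-1).\tag{4}$$

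The planes are pairwise disjoint. Indeed, they are Cartier divisors in $Z$. If $E_i$ met $E_j$ for $i\ne j$, the intersection would contain a curve, and its class would lie in both $R_i$ and $R_j$.

Consequently the divisor $E_1+\dots+E_n$ has degree $-1$ on a line in any $E_i$. It is thus negative on every $R_i$, and hence on every curve contracted by $g$. Every such curve therefore lies in its support:
$$\operatorname{Exc}g=E_1\sqcup\dots\sqcup E_n.$$

Since $E_i$ is a smooth Cartier divisor in $Z$, the threefold $Z$ is smooth along $E_i$, and hence so is $X$. By (3) and (4), $N_{E_i/X}$ is an extension of $\mathcal O(-1)$ by $\mathcal O(-1)$. It splits because $H^1(\mathbb P^2,\mathcal O)=0$.

### Step 3. The three types

Fix $E=E_i$ and a line $\ell\subset E$. By (4), $D_1\cdot\ell=-1$. Near $E$, the space $X$ is smooth, so (S1) and (S2) show that $D$ has simple normal crossings there. In particular, at most two components of $D$ contain $E$.

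Suppose only $D_1$ contains $E$. By (2), the effective divisors $D_k|_E$ with $k\ge2$ have total degree $1$. This is (B).

Suppose instead that $E\subset D_1\cap D_2$. This intersection is a smooth surface near $E$, so $E$ is a connected component of it. By (4),
$$N_{E/D_2}\cong\mathcal O_E(D_1)\cong\mathcal O(-1),\qquad\mathcal O_E(D_2)\cong N_{E/D_1}\cong\mathcal O(-1).$$
By (2), the divisors $D_k|_E$ with $k\ge3$ have total degree $2$. By normal crossings, they are smooth and have no common components. So the nonzero ones are either two distinct lines or one smooth conic. These are (A-I) and (A-II).

### Step 4. The flip

Let $\sigma\colon\widetilde X\to X$ be the blow-up of $E_1\sqcup\dots\sqcup E_n$. The exceptional divisor over $E_i$ is $G_i\cong\mathbb P^2\times\mathbb P^1$, with normal bundle $\mathcal O(-1,-1)$.

By (T5), there is a morphism $\tau\colon\widetilde X\to X^+$ blowing each $G_i$ down to a curve $E_i^+\cong\mathbb P^1$, along which $X^+$ is smooth. The map $g\sigma$ is constant on each $G_i$. It therefore descends to a proper bimeromorphic morphism $g^+\colon X^+\to Y$ with exceptional locus $\bigsqcup E_i^+$.

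*Ampleness and Picard number.* Line bundles $M$ on $X$ and $M^+$ on $X^+$ correspond bijectively under strict transform, and $\tau^*M^+=\sigma^*M+\sum c_iG_i$ for some integers $c_i$. Let $\ell_i\subset E_i$ be a line. Intersecting with a line in each factor of $G_i$ gives $0=M\cdot\ell_i-c_i$ and $M^+\cdot E_i^+=-c_i$. Thus
$$M^+\cdot E_i^+=-M\cdot\ell_i.\tag{5}$$
This computation takes place near $G_i$, so it also applies to the canonical class.

Write $D_k^+$ for the strict transform of $D_k$. By (4) and (5),
$$K_{X^+}\cdot E_i^+=D_1^+\cdot E_i^+=1.$$
So $K_{X^+}$ and $D_1^+$ are $g^+$-ample, and $X^+$ is projective over $Y$ and over $\Delta$. The lines $\ell_i$ are numerically equivalent, since they lie in $R$ and have the same canonical degree. By (5), so are the curves $E_i^+$. Hence $\rho(X^+/Y)=1$.

*Semistability.* Nothing has changed away from the curves $E_i^+$. These curves lie over $0$, and $X^+$ is smooth along them. So $X^+$ is terminal, the fibres over $\Delta\setminus\{0\}$ are unchanged, the central fibre $D^+=\sum D_k^+$ is reduced, and each $D_k^+$ is Cartier.

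Near $E_i^+$, each $D_k^+$ is a hypersurface in a smooth fourfold and is normal outside a curve. It is therefore normal by Serre's criterion.

It remains to check (S3) near $E_i^+$. By Step 3, there are local coordinates along $E_i$ in which both $E_i$ and the $D_k$ are coordinate subspaces. So $\tau^{-1}(D^+)=\sigma^{-1}(D)$ has simple normal crossing support near $G_i$, and $\tau$ is a log resolution of $(X^+,D^+)$ near $E_i^+$.

The function $f\sigma$ vanishes along $G_i$ to order $\mu$, where $\mu\le2$ is the number of components of $D$ containing $E_i$. Since $E_i^+$ has codimension $3$, the discrepancy of $G_i$ with respect to $(X^+,D^+)$ is $2-\mu\ge0$. Thus $(X^+,D^+)$ is log terminal, and $g^+$ is the flip of $g$. $\blacksquare$

## 5. The convention that $\operatorname{Exc}g$ meets $D$

Over a fixed disc, a flipping contraction can occur entirely in another fibre, because the other fibres are not assumed to be factorial.

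Let $Q\subset\mathbb P^6$ be the cone over the Segre variety $\mathbb P^2\times\mathbb P^1$. Let $P\to Q$ be the small resolution whose exceptional locus is a plane $E$, with normal bundle $\mathcal O(-1)^{\oplus2}$. Blow up the base locus of a general pencil of hyperplane sections, on both $P$ and $Q$. This gives a flipping contraction over $\mathbb P^1$ from a smooth fourfold.

Every fibre is $\mathbb P^2\times\mathbb P^1$, except the one containing $E$. Near $E$ that fibre has equation $x_0u+x_1v=0$, where $(x_0:x_1:x_2)$ are coordinates on $E$ and $u,v$ are normal coordinates. It has a single node, so it is terminal.

Now restrict to a disc in which this fibre lies over a point $t\ne0$. All the other hypotheses of the theorem hold, but $E$ misses $D$, so none of the three types occurs. Thus the theorem must be read over the germ at $0$, as it is in [Ka1].
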